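\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\MPV}{\mathcal{MPV}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\mot}{{\mathfrak m}}
\newcommand{\dmr}{\mathfrak{dmr}_0}
\newcommand{\sym}[1]{\langle #1\rangle}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\MT}{MT}

\begin{document}

\title{Short proofs of Zhao's theorems on multiple polylogarithm values at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Let $p\ge5$ be a prime. Zhao proved that the weight two multiple polylogarithm
values at $p$th roots of unity span a $\Q$-space of dimension at most
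$(5p+7)(p+1)/24$, and that under Grothendieck's period conjecture this bound is
attained and the standard relations are complete. We obtain the bound by counting
scalene triangles in a regular $p$-gon, without motives, and the converse by a
translation argument, without modular curves. We also prove by hand that the
standard relations are incomplete at level 4, in every weight $w\ge3$, and at the
levels below 50 where Zhao found them incomplete in weight two.

\section{Introduction}

A multiple polylogarithm value (MPV) of \emph{level} $N$ and \emph{weight}
$w=s_1+\dots+s_n$ is a number
\[
Li_{s_1,\dots,s_n}(\zeta_1,\dots,\zeta_n)=\sum_{k_1>\dots>k_n>0}
\frac{\zeta_1^{k_1}\cdots\zeta_n^{k_n}}{k_1^{s_1}\cdots k_n^{s_n}},
\qquad \zeta_j^N=1,\quad (s_1,\zeta_1)\ne(1,1).
\]
Let $\MPV(w,N)$ be their $\Q$-span and $d(w,N)$ its dimension. The regularized
double shuffle, distribution and weight one relations collected by Racinet
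\cite{Rac} are called the \emph{standard relations}. Deligne and Goncharov
\cite[5.25]{DG} bounded $d(w,N)$ by motivic methods. For a prime power $N\ge3$
their bound in weight two is $(\varphi(N)/2+1)^2$.

Zhao's note \cite{Z1} has two principal results. One is its Theorem~1: for a
prime $p\ge5$ the bound improves to $(5p+7)(p+1)/24$, and the period conjecture
implies that it is then sharp and that all relations in $\MPV(2,p)$ are standard.
The proof there combines the dimension count of \cite{DG}, the comparison of the
motivic and $\ell$-adic Lie algebras, Racinet's torsor theorem, and Goncharov's
description of the depth two Galois Lie algebra by the modular complex of
$\Gamma_1(p)$ \cite{G1}. The later accounts known to us \cite{Z2,G3,H} also rest
on the modular complex or quote results obtained from it.

We prove the full statement as Theorem~\ref{thm:p} without these four
ingredients. The inequality becomes elementary. For the conditional part we quote
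only the structure of the ring of motivic periods in weight $\le2$, the theory in
depth one, and the coproduct formula. The same count handles level $p^2$
(Theorem~\ref{thm:pp}) and replaces the long bracket identity in
\cite[Thm.~2]{Z1}.

The other result of \cite{Z1} is that the standard relations are incomplete at
level 4 in weights 3 and 4, and in weight two at most composite levels below 50.
It was obtained from ranks of matrices computed by machine. We prove it by hand
as Theorem~\ref{thm:non}. For instance, the following relation in weight 3 is not
standard:
\begin{multline}\label{equ:five}
Li_{1,1,1}(-1,-i,1)=Li_{1,1,1}(-i,1,-i)-Li_{1,1,1}(-i,-i,1)\\
-Li_{1,1,1}(-1,i,-i)+Li_{1,1,1}(-1,1,1).
\end{multline}
It takes the place of the nine-term relation of \cite{Z1}. We do not rederive
that relation, the exact ranks at level 4, or the weight 3 cases with $N>4$ that
\cite{Z1} quotes from \cite{Z2}.

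Several of the ideas below are borrowed. The dihedral symmetry of double
logarithms and the three-term formula \eqref{equ:delta} are due to Goncharov
\cite{G0,G1}, and the same group of order 12 governs double zeta values
\cite{IKZ}. The statement of Lemma~\ref{lem:key} is also essentially Goncharov's;
our proof is an elementary substitute for the connectedness of the modular curve.
The change of variable behind \eqref{equ:five} belongs to the octahedral symmetry
that Zhao used at Deligne's suggestion.

\section{The motivic setup}\label{sec:mot}

Fix $N\ge3$ and put $\xi=e^{2\pi i/N}$ and $r=\varphi(N)/2+\nu(N)-1$, where
$\nu(N)$ is the number of primes dividing $N$. Consider the letters
\[
x=\frac{dt}{t},\qquad y_a=\frac{\xi^a\,dt}{1-\xi^at}\quad(a\in\Z/N).
\]
For a word $U$ of length $w$ let $I(U)$ be its iterated integral over
$1>t_1>\dots>t_w>0$, shuffle regularized by $I(x)=I(y_0)=0$. Then
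\[
Li_{s_1,\dots,s_n}(\xi^{a_1},\dots,\xi^{a_n})=
I(x^{s_1-1}y_{a_1}\,x^{s_2-1}y_{a_1+a_2}\cdots x^{s_n-1}y_{a_1+\dots+a_n}).
\]

The rest of this section is not needed for the upper bounds. Let $k=\Q(\xi)$. For
$a\ne0$ let $u_a\in k^*\otimes\Q$ be the class of $1-\xi^a$, and put $u_0=0$, so
that $u_{-a}=u_a$. Let $\Gamma$ be the span of the $u_a$, and $\calH$ the graded
ring of effective motivic periods of the category $\MT(k)_\Gamma$ of \cite{DG}.
It has a homomorphism $\per:\calH\to\C$ and contains lifts $I^\mot(U)$ and
$(2\pi i)^\mot$ of $I(U)$ and $2\pi i$. Grothendieck's period conjecture
\cite[5.27(c)]{DG} for this category amounts to the injectivity of $\per$. We use
three general facts about $\calH$ and $\calA=\calH/(2\pi i)^\mot\calH$.
\begin{itemize}
\item[(M1)] (\cite[\S\S1, 2, 5]{DG}; see also \cite[\S2]{Gl}.) As a graded
algebra, $\calH\cong\calA\otimes\Q[(2\pi i)^\mot]$. The Hopf algebra $\calA$ is a
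shuffle algebra with the deconcatenation coproduct, on $r$ letters of degree 1
and $\varphi(N)/2$ letters of each higher degree. One has $\calA_1=\Gamma$, and
the class of $I^\mot(y_a)$ is $-u_a$.
\item[(M2)] (\cite[Thm.~6.8]{DG}.) The classes of the dilogarithms $I^\mot(xy_a)$
span the primitive part of $\calA_2$.
\item[(M3)] (\cite[Thm.~1.2]{G2}.) With a suitable order of the tensor factors,
the reduced coproduct of the class of $I^\mot(y_ay_b)$ is
$(u_a-u_{b-a})\otimes u_b+u_{b-a}\otimes u_a$.
\end{itemize}

Define $\delta:\calH_2\to\calA_2\to\Gamma\otimes\Gamma\to\bigwedge^2\Gamma$ using
the reduced coproduct, and let $K=\ker\delta$. By (M3),
\begin{equation}\label{equ:delta}
\delta I^\mot(y_ay_b)=u_a\wedge u_b+u_b\wedge u_{b-a}+u_{b-a}\wedge u_a.
\end{equation}
By (M1) and (M2), $K$ is spanned by $\calH_1\calH_1$ and the dilogarithms, and
\begin{equation}\label{equ:K}
\dim K=\binom{r+2}{2}+\frac{\varphi(N)}2 .
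\end{equation}
Since $I(y_1)-I(y_{-1})=(1-2/N)\pi i$, we have $\per\calH_1=\MPV(1,N)$. Hence
$\per K$ is the subspace of $\MPV(2,N)$ spanned by the products of two weight one
values and by the $Li_2(\xi^a)$.

\section{Standard relations in $\MPV(2,N)$}\label{sec:srel}

The standard relations are the following; see \cite{Z2,BY} for equivalent
formulations.
\begin{itemize}
\item[I.] $I(x)=I(y_0)=0$, and $I(U)I(V)$ is the value of $I$ on the shuffle
product of $U$ and $V$.
\item[II.] $I(U)I(V)=I(U*V)$ if neither word ends in $x$ and $V$ does not begin
with $y_0$. Here $*$ is the stuffle product, obtained by multiplying the series.
In weight two, $y_a*y_c=y_ay_{a+c}+y_cy_{a+c}+xy_{a+c}$.
\item[III.] $(N-2)\,I(y_a-y_{-a})=(N-2a)\,I(y_1-y_{-1})$ for $0<a<N$.
\item[IV.] Let $d\mid N$, and let $U$ be a word in $x$ and the $y_b$ with
$d\mid b$. Define $U^{(d)}$ by the substitution $x\mapsto d\cdot x$,
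$y_b\mapsto\sum_{da=b}y_a$. Then
\[
I(U^{(d)})=\sum_{U=y_0^jV}\frac1{j!}\,I\big(y_0^{(d)}\big)^j\,I(V).
\]
\end{itemize}
Let $\calF$ be the graded commutative $\Q$-algebra generated by symbols $\sym U$
subject to I--IV. Evaluation gives a surjection $\calF_w\to\MPV(w,N)$. To say that
all relations in $\MPV(w,N)$ follow from the standard ones is to say that this
map is injective.

Write $\sym{a,b}=\sym{y_ay_b}$ and $D_a=\sym{xy_a}$, and let $\equiv$ denote
congruence modulo $P=\calF_1\calF_1$. By I we have $\sym{xx}\equiv0$ and
$\sym{y_ax}\equiv-D_a$. So $\calF_2/P$ is presented by the generators $\sym{a,b}$
and $D_a$ and the relations
\begin{gather}
\sym{a,b}+\sym{b,a}\equiv0,\label{equ:sh}\\
\sym{a,b}+\sym{b-a,b}+D_b\equiv0\quad\text{for }(a,b)\ne(0,0),\label{equ:st}\\
\sym z\equiv\sum_{dz'=z}\sym{z'},\qquad D_b\equiv d\sum_{da=b}D_a,\label{equ:dist}
\end{gather}
where in the last line $d\mid N$, $z\in d(\Z/N)^2$ and $b\in d(\Z/N)$.

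Relations \eqref{equ:sh} and \eqref{equ:st} involve the reflections
$s(a,b)=(b,a)$ and $s'(a,b)=(b-a,b)$. Their product $\rho(a,b)=(b,b-a)$ satisfies
$\rho^3=-1$, so they generate a dihedral group $W\subset GL_2(\Z)$ of order 12.

\begin{lem}\label{lem:odd}
We have $D_{-a}\equiv-D_a$ for all $a$. In particular $D_0\equiv0$.
\end{lem}
\begin{proof}
Put $E_a=D_a+D_{-a}$. For $z=(a,b)\ne0$, relations \eqref{equ:sh} and
\eqref{equ:st} give $\sym{\rho z}-\sym z\equiv D_b$. Summing over
$z,\rho z,\dots,\rho^5z$ gives $E_a+E_b+E_{b-a}\equiv0$. Taking $b=0$ we get
$E_a\equiv-E_0/2$ for $a\ne0$. Taking $z=(1,2)$ we then get $E_0\equiv0$.
\end{proof}

Let $T_N$ be the $\Q$-space with generators $\sym z$, $z\in(\Z/N)^2$, and
relations $\sym{\gamma z}=\det(\gamma)\sym z$ for $\gamma\in W$. Then
\[
Q_N:=\calF_2\big/\big(P+\textstyle\sum_a\Q D_a\big)
\]
is the quotient of $T_N$ by the first family of relations in \eqref{equ:dist}.
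The dual of $T_N$ consists of the functions $f:(\Z/N)^2\to\Q$ with
$f(\gamma z)=\det(\gamma)f(z)$, which we call \emph{alternating}. The definition
of $T_N$ makes sense for all $N\ge1$. Put $m(N)=\dim T_N$.

\begin{lem}\label{lem:count}
The number $m(N)$ is the integer nearest to $(N-3)^2/12$. If $N$ is prime to $6$,
it equals $(N-1)(N-5)/12$.
\end{lem}
\begin{proof}
View $(a,b)$ as the ordered triple $(0,a,b)$ of vertices of a regular $N$-gon,
taken up to rotation. Then $s$ exchanges the last two vertices, while $s'$
reflects the polygon and exchanges the first and last. Thus $W$ acts as
$S_3\times\{\pm1\}$, the determinant is the sign of the permutation, and the
orbits are the congruence classes of triangles.

An orbit contributes 0 to $\dim T_N$ if its points are fixed by elements of
determinant $-1$, and 1 otherwise. The first case occurs exactly when two
vertices coincide or the triangle is isosceles. The remaining classes correspond,
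by their arc lengths, to partitions of $N$ into three distinct positive parts,
hence to partitions of $N-6$ into at most three parts. The classical count of the
latter is the integer nearest to $(N-3)^2/12$.
\end{proof}

\section{Levels $p$ and $p^2$ ($p\ge5$ a prime)}

For $N=p$ we have $r=(p-1)/2$, and $u_1,\dots,u_r$ is a basis of $\Gamma$ by
(M1). For an alternating function $f$ put
$X_f=\sum_{a,b}f(a,b)I^\mot(y_ay_b)\in\calH_2$.

\begin{lem}\label{lem:key}
Let $N=p$. If $f$ is alternating and $\delta X_f=0$, then $f=0$.
\end{lem}
\begin{proof}
Note that $f(-z)=f(\rho z)=f(z)$, and that $f(a,b)=0$ when $ab=0$, because two
vertices then coincide. The three terms of \eqref{equ:delta} are obtained from
the first by applying $1,\rho,\rho^2$ to $(a,b)$. Therefore
\[
\delta X_f=3\sum_{a,b}f(a,b)\,u_a\wedge u_b
=12\sum_{1\le a<b\le r}g(a,b)\,u_a\wedge u_b,
\]
where $g(a,b)=f(a,b)+f(-a,b)$. The function $g$ is antisymmetric, even in each
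variable, and zero when $ab=0$. So $\delta X_f=0$ forces $g=0$ everywhere. Using
$s'$ we obtain
\[
f(a+b,b)=-f(-a,b)=f(a,b).
\]
Every $b\ne0$ generates $\Z/p$, so $f(a,b)=f(0,b)=0$.
\end{proof}

\begin{thm}[{\cite[Thm.~1]{Z1}}]\label{thm:p}
For every prime $p\ge5$,
\[
d(2,p)\le\frac{(5p+7)(p+1)}{24}.
\]
Under Grothendieck's period conjecture this is an equality, and every $\Q$-linear
relation in $\MPV(2,p)$ is a consequence of the standard relations.
\end{thm}
\begin{proof}
By I and III, $\calF_1$ is spanned by $\sym{y_1},\dots,\sym{y_r}$ and
$\sym{y_{-1}}$, so $\dim P\le\binom{r+2}2$. By Lemma~\ref{lem:odd} the $D_a$ add
at most $r$ dimensions. Finally $\dim Q_p\le m(p)$. By Lemma~\ref{lem:count},
$d(2,p)\le\dim\calF_2\le B$, where
\begin{align*}
B=\binom{r+2}2+r+m(p)&=\frac{(p+1)(p+3)}8+\frac{p-1}2+\frac{(p-1)(p-5)}{12}\\
&=\frac{(5p+7)(p+1)}{24}.
\end{align*}

By Lemma~\ref{lem:key}, the $X_f$ form a space of dimension $m(p)$ that meets $K$
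only in 0. By \eqref{equ:K} its sum with $K$ has dimension $B$, and $\per$ maps
this sum into $\MPV(2,p)$. If $\per$ is injective, then $d(2,p)\ge B$. In that
case $d(2,p)=\dim\calF_2=B$, so the surjection $\calF_2\to\MPV(2,p)$ is an
isomorphism.
\end{proof}

At level $p^2$ the same count improves the bound of Deligne and Goncharov by an
explicit amount.

\begin{thm}\label{thm:pp}
For every prime $p\ge5$,
\[
d(2,p^2)\le\frac{(p^2-p+2)^2}{4}-\binom p4 .
\]
\end{thm}
\begin{proof}
Let $N\ge3$ be a power of any prime $q$, so that $r=\varphi(N)/2$. Suppose the
index of $\sym{y_a}$, $D_a$ or $\sym z$ is nonzero and divisible by $q$. Then IV
or \eqref{equ:dist} expresses it through symbols of the same kind whose indices
have larger order. Hence only indices not divisible by $q$ are needed. As before
we get $\dim\calF_1\le r+1$ and at most $r$ dimensions from the $D_a$. Since
$q(\Z/N)^2\cong(\Z/(N/q))^2$ as a $W$-set, $\dim Q_N\le m(N)-m(N/q)$. Thus
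\begin{equation}\label{equ:pn}
\dim\calF_2\le(r+1)^2-\binom r2+m(N)-m(N/q).
\end{equation}
For $N=p^2$ we have $r=p(p-1)/2$, and Lemma~\ref{lem:count} gives
\[
\binom r2-m(p^2)+m(p)=p(p-1)(p-2)\Big(\frac{p+1}8-\frac{p+3}{12}\Big)=\binom p4.
\qedhere
\]
\end{proof}

\begin{rem}
(a) For $p=5$ and $7$ the bound is 116 and 449, the values computed in \cite{Z1}
and expected there to be exact. The bound $p^2(p-1)^2/4$ printed in
\cite[Thm.~2]{Z1} is smaller than these, and appears to be a misprint for
$(p^2-p+2)^2/4$. For $p\ge11$ Theorem~\ref{thm:pp} implies the printed inequality
too.

(b) Theorem~2 of \cite{Z1} also states that $\ker\beta_{p^2}\ne0$, where
$\beta_N$ is the bracket on the exterior square of the degree one part
$\Gamma^\vee$ of the motivic Lie algebra. By duality, the rank of $\beta_N$ is the
dimension of the span of the elements \eqref{equ:delta}. These satisfy the
defining relations of $Q_N$. For \eqref{equ:dist}, use $\sum_{da=b}u_a=u_b$ for
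$b\ne0$, and note that both sides vanish when two vertices of $z$ coincide. Hence
$\dim\ker\beta_{p^2}\ge\binom r2-\dim Q_{p^2}\ge\binom p4$. This is one half of
the conjectural formula recorded in \cite[(6.2)]{H}.
\end{rem}

\section{Non-standard relations}

At level 4 the idea is that the distribution relations say nothing about
imaginary parts. To use it we need one theorem of Racinet. Regard a
noncommutative polynomial $\psi$ in $x$ and the $y_a$ as a linear form, $\psi(U)$
being the coefficient of the word $U$. Let $\dmr$ be spanned by the homogeneous
Lie polynomials $\psi$, of any degree $n\ge1$, such that
\[
\psi(x)=\psi(y_0)=0,\qquad \psi(x^{n-1}y_{-a})=(-1)^{n-1}\psi(x^{n-1}y_a),
\]
and $\psi+\frac{(-1)^{n-1}}n\psi(x^{n-1}y_0)\,y_0^n$ vanishes on $U*V$ for all
nonempty words $U,V$ not ending in $x$. Let $\theta_c$ be the automorphism
$x\mapsto x$, $y_a\mapsto y_{a+c}$, and let $\partial_\psi$ be the derivation
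$x\mapsto0$, $y_a\mapsto[y_a,\theta_a\psi]$. Racinet \cite[\S4]{Rac} proves that
$\dmr$ is closed under the Ihara bracket
\[
\{\psi,\psi'\}=\partial_\psi\psi'-\partial_{\psi'}\psi+[\psi,\psi'].
\]

\begin{thm}\label{thm:non}
\emph{(i)} Let $N=4$. For every $w\ge3$ the relation
\begin{equation}\label{equ:inv}
I\big(y_2^{w-2}y_1^2\big)=I\big((y_3-y_2)^2y_2^{w-2}\big)
\end{equation}
holds and does not follow from the standard relations. For $w=3$ it is
\eqref{equ:five}.

\emph{(ii)} Let $7<N<50$ and $N\ne9$, and suppose that $N$ is not a power of a
prime $p\ge5$. Then $\MPV(2,N)$ has a relation that does not follow from the
standard ones.
\end{thm}
\begin{proof}
(i) The map $t\mapsto(1-t)/(1+t)$ reverses the interval $[0,1]$. It pulls $y_1$
back to $y_3-y_2$ and $y_2$ back to $-y_2$. Reversing a path reverses the word
and multiplies the integral by $(-1)^w$. This proves \eqref{equ:inv}.

We construct a linear form on $\calF_w$ that separates the two sides. Let
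\[
\psi_2=[x-y_0,\,y_1-y_3]+[y_1,y_3],
\]
which is the vector $v_2$ of \cite{Z1}. If $\chi$ is the nontrivial Dirichlet
character modulo 4, then $\psi_2(xy_a)=\chi(a)$ and
$2\psi_2(y_ay_b)=\chi(a)-\chi(b)+\chi(a-b)$. Since $\chi$ is odd, $\psi_2$
vanishes on $y_ay_b+y_{b-a}y_b+xy_b$ and lies in $\dmr$. The letter $y_2$ also
lies in $\dmr$, and hence so do the elements
\begin{equation}\label{equ:rec}
\psi_{w+1}:=\{y_2,\psi_w\}=\partial_{y_2}\psi_w+[y_2,\,\psi_w-\theta_2\psi_w]
\qquad(w\ge2).
\end{equation}

The automorphism $x\mapsto x$, $y_a\mapsto y_{-a}$ respects the Ihara bracket,
fixes $y_2$ and negates $\psi_2$. It therefore negates every $\psi_w$. But it
fixes $x^{w-1}y_0$, and it fixes both $U$ and $U^{(d)}$ in IV for $d=2,4$. So
$\psi_w$ vanishes on all of these. Being in $\dmr$, it then vanishes on all
shuffle and stuffle products of nonempty words. Consequently
$\sym U\mapsto\psi_w(U)$ defines a linear form on $\calF_w$ that is zero on
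products.

Let $\pi$ retain only the monomials in $y_1,y_2$, and let $\pi'$ retain only those
in $y_3,y_0$. Every monomial of $\partial_{y_2}\psi_w$ contains a pair
$y_a,y_{a+2}$, so both maps kill it. Thus \eqref{equ:rec} gives
\[
\pi'\psi_{w+1}=0,\qquad \pi\psi_{w+1}=[y_2,\,\pi\psi_w-\theta_2\pi'\psi_w].
\]
From $\pi\psi_2=0$ and $\pi'\psi_2=[y_0,y_3]$ we get
$\pi\psi_w=-(\ad y_2)^{w-1}y_1$ for $w\ge3$. Hence $\psi_w(y_2^{w-2}y_1^2)=0$,
whereas
\begin{align*}
\psi_w\big((y_3-y_2)^2y_2^{w-2}\big)&=-\psi_w\big((y_1-y_2)^2y_2^{w-2}\big)\\
&=\psi_w\big(y_1y_2^{w-1}+y_2y_1y_2^{w-2}\big)=(-1)^w(2-w)\ne0.
\end{align*}

(ii) Suppose that $\calF_2\to\MPV(2,N)$ is injective. Then
$Q_N\cong\MPV(2,N)/\per K$ is a subquotient of $\calH_2/K$, so
$\dim Q_N\le\binom r2$.

On the other hand, the relations \eqref{equ:dist} follow by iteration from those
in which $d$ is a prime $q$. For each such $q$, the element
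$\sym z-\sum_{qz'=z}\sym{z'}$ of $T_N$ is multiplied by $\det\gamma$ when
$z\in q(\Z/N)^2$ is replaced by $\gamma z$. These elements therefore span a
quotient of $T_{N/q}$, and
\[
\dim Q_N\ge h(N):=m(N)-\sum_{q\mid N,\ q\text{ prime}}m(N/q).
\]
Lemma~\ref{lem:count} gives $h(N)>\binom r2$ for each $N$ in question, a
contradiction:
\begin{center}\small\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|*{14}{r}}
$N$&8&10&12&14&15&16&18&20&21&22&24&26&27&28\\ \hline
$h(N)$&2&4&6&9&12&12&15&20&26&25&28&36&45&42\\
$\binom r2$&1&3&3&6&10&6&6&10&21&15&10&21&36&21\\[8pt]
$N$&30&32&33&34&35&36&38&39&40&42&44&45&46&48\\ \hline
$h(N)$&44&56&70&64&84&65&81&100&88&89&110&132&121&118\\
$\binom r2$&15&28&55&36&78&21&45&78&36&28&55&78&66&36
\end{tabular}
\end{center}
This proves (ii).
\end{proof}

\begin{rem}
The level $N=9$ lies in the range given in the abstract of \cite{Z1}, but not in
the weight two range of its Theorem~3, and it should be excluded. Indeed
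\eqref{equ:pn} gives $\dim\calF_2\le16=\dim\calH_2$, and Hirose \cite{H} has shown
that the motivic MPVs of level 9 span $\calH$. Under the period conjecture, every
relation in $\MPV(2,9)$ is therefore standard.
\end{rem}

\end{document}
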